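\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cube}[1]{\{\pm1\}^{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}
\title{The Optimal Distortion of Adversarial Joint Source-Channel Coding Near Matched Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In adversarial joint source-channel coding, $m$ bits are encoded into $n=\rho m$ bits, any $\delta n$ of which may be flipped, and the decoder must recover all but $Dm$ of the source bits. The identity map is optimal for $\rho=1$, and finding the smallest $D$ for $\rho\neq1$ is an open problem. We solve it, for every $0<\delta<1/2$, when $\rho$ lies in a neighborhood of $1$ that depends on $\delta$. The answer is $D=\rho\delta$ for $\rho\geq1$ and $D=1-\rho(1-\delta)$ for $\rho\leq1$. Thus padding and puncturing are optimal, and a small amount of extra bandwidth strictly increases the distortion. At large finite blocklengths our converse is exact for $n\geq m$, and is within one symbol of exact for $n<m$.
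\end{abstract}

\section{Introduction}
\label{sec:intro}

Many problems of information theory have a stochastic version, which is solved, and a worst-case version, which is not. Channel coding is the best known example. Joint source-channel coding (JSCC) is another. Its stochastic version is settled by the separation theorem. In its worst-case version, introduced by Kochman, Mazumdar and Polyanskiy~\cite{kmp12,kmp12b}, separation is suboptimal, and the fundamental limit is unknown even for bits under Hamming distortion. This paper finds that limit on an open set of parameters that covers every noise level below $1/2$.

The setup is as follows. An encoder maps $m$ source bits to $n$ channel bits, an adversary flips at most $\delta n$ of them, and a decoder estimates the source. The distortion is the fraction of wrong bits in the estimate, maximized over all sources and all error patterns. Let $D^*(\delta,\rho)$ be the limit of the smallest distortion as $m\to\infty$ with $n/m\to\rho$.\footnote{Where the limit is not known to exist, lower bounds on $D^*$ refer to the lower limit and upper bounds to the upper limit. Logarithms are binary, and $h$ is the binary entropy function.}

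Two converse bounds were given in~\cite{kmp12}. Counting points in Hamming balls shows that an achievable $D\leq1/2$ satisfies
\begin{align}
1-h(D)\leq\rho\,(1-h(\delta)).\label{eq:volume}
\end{align}
For $\rho=1$ the identity map meets this bound, so $D^*(\delta,1)=\delta$. Applying the encoder to a Gilbert--Varshamov code shows that an achievable $D\leq1/4$ satisfies
\begin{align}
1-h(2D)\leq\rho\,R(2\delta),\label{eq:coding}
\end{align}
where $R(\cdot)$ is the largest asymptotic rate of binary codes with a given relative distance. Any upper bound on $R$ may be used here; see~\cite{mrrw77} and the recent work~\cite{ag26}.

Later papers analyzed repetition and other simple schemes~\cite{kmp12b,mr15}. Young and Polyanskiy~\cite{yp15} improved the converse at all noise levels and found a duality between the ratios $\rho$ and $1/\rho$. Polyanskiy~\cite{p17} obtained semidefinite programming bounds, one of which gives $D^*(\delta,\rho)\geq\delta$ for $\delta>1/4$ and every $\rho$. The tradeoff between noise and distortion nevertheless remained undetermined for $\rho\neq1$, as noted in~\cite{yp15}.

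There are reasons to expect that a little extra bandwidth should help. It does in the stochastic problem, where~\eqref{eq:volume} is tight. Moreover, with enough redundancy, Spielman's error-reducing codes~\cite{spielman96} turn a given number of channel errors into a smaller number of message errors. In the other direction, when a little bandwidth is missing, one would expect vector quantization to beat the deletion of source bits.

We show that neither expectation is correct. For $\rho$ slightly above $1$, it is optimal to send the source uncoded and leave the extra channel symbols unused. The adversary's budget grows with $n$, so the distortion increases with $\rho$. For $\rho$ slightly below $1$, it is optimal to send the first $n$ source bits and give up the others. As far as we know, these are the first exact values of $D^*$ on an open set of pairs $(\delta,\rho)$ on which $D^*>0$. A converse that is nonincreasing in $\rho$, such as~\eqref{eq:volume} or~\eqref{eq:coding}, cannot yield them, since it is at most $\delta$ for $\rho\geq1$.

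The proof has two parts. We first show that a code whose parameters are close to those of the identity map is itself close to a permutation of coordinates. To do so, we run the code over a binary symmetric channel (BSC) that is noisier than the adversary, and compare what the receiver learns there with what the worst-case guarantee requires. Playing two channel qualities against each other is a device used for stochastic JSCC by Reznic, Feder and Zamir~\cite{rfz06} and by Kochman, Ordentlich and Polyanskiy~\cite{kop19}. Our passage to the noisier channel follows the Elias--Bassalygo argument~\cite{bassalygo65}, in Blinovsky's list form~\cite{blinovsky86}. In the second part we restrict the code to a large set on which it is an exact isometry, and apply the Frankl--R\"odl theorem~\cite{fr87}. This removes the error terms of the first part.

We do not determine $D^*$ for all $\rho$. That would in particular determine the function $R$; see Section~\ref{sec:discuss}.

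Section~\ref{sec:results} states the main result and outlines its proof. Section~\ref{sec:inj} shows that nearly optimal encoders are nearly injective, and Section~\ref{sec:rigid} deduces their structure. The main result is proved in Section~\ref{sec:proofmain}. Section~\ref{sec:aux} extends it to noise levels above $1/2$, and Section~\ref{sec:discuss} discusses what remains open.

\section{Main Result and Main Technical Contribution}
\label{sec:results}

We write bits as $\pm1$ and let $[N]=\{1,\ldots,N\}$. Hamming distance is denoted by $d$. For a set $K$ of coordinates, $u_K$ is the restriction of $u$ to $K$ and $d_K(u,v)=d(u_K,v_K)$. For $u,v\in\mathbb{R}^N$ we write $uv$ for the coordinatewise product, and
\[
\ip{u}{v}=\frac1N\sum_{i=1}^N u_iv_i,\qquad \|u\|^2=\ip{u}{u}.
\]
Thus $\ip{u}{v}=1-2d(u,v)/N$ on $\cube{N}$.

\begin{definition}
An \emph{$(m,n,t,r)$-code} is a pair of maps $f:\cube{m}\to\cube{n}$ and $g:\cube{n}\to\cube{m}$ such that, for all $s$ and $y$,
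\begin{align}
d(f(s),y)\leq t\quad\Longrightarrow\quad d(s,g(y))\leq r.\label{eq:code}
\end{align}
Let $r^*(m,n,t)$ be the least $r$ for which such a code exists. With $n=\lfloor\rho m\rfloor$, let
\[
D^*(\delta,\rho)\triangleq\lim_{m\to\infty}\frac1m\,r^*(m,n,\lfloor\delta n\rfloor).
\]
\end{definition}

For $n\geq m$, \emph{padding} the source with $n-m$ fixed bits achieves $r=t$. For $n<m$, \emph{puncturing} the last $m-n$ source bits achieves $r=t+m-n$. Hence
\begin{align}
r^*(m,n,t)\leq t+(m-n)^+.\label{eq:upper}
\end{align}
The main result is a matching converse.

\begin{theorem}\label{thm:main}
For every $0<\gamma<1/4$ there exist $\epsilon>0$ and $m_0$ with the following property. If $m\geq m_0$, $|n-m|\leq\epsilon m$ and $\gamma n\leq t\leq(\frac12-\gamma)n$, then
\begin{align*}
r^*(m,n,t)&=t &&\text{if } n\geq m,\\
t+m-n-1\leq r^*(m,n,t)&\leq t+m-n &&\text{if } n<m.
\end{align*}
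\end{theorem}

\begin{corollary}\label{cor:asym}
For every $0<\delta<1/2$ there exists $\epsilon>0$ such that the limit $D^*(\delta,\rho)$ exists for $|\rho-1|\leq\epsilon$, and
\begin{align}
D^*(\delta,\rho)=\begin{cases}\rho\delta, & 1\leq\rho\leq1+\epsilon,\\ 1-\rho(1-\delta), & 1-\epsilon\leq\rho\leq1.\end{cases}\label{eq:formula}
\end{align}
\end{corollary}

In particular, $\rho=1$ is a strict local minimum of $D^*(\delta,\cdot)$. In the language of error reduction, a long code whose rate is below $1$ but sufficiently close to it cannot guarantee the removal of even one out of $\lfloor\delta n\rfloor$ errors. No linearity or other structure is assumed of $f$ or $g$.

\subsection{Outline of Reduction to a Rigidity Theorem}

We argue by contradiction, so it is convenient to work with sequences of codes. The index of the sequence is suppressed, and all asymptotic notation refers to it.

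\begin{definition}
A sequence of $(m,n,t,r)$-codes is \emph{tight} if, for some $0<\delta<1/2$,
\[
m\to\infty,\qquad \frac nm\to1,\qquad \frac tn\to\delta,\qquad \limsup\frac rm\leq\delta.
\]
We then write $\theta=1-2\delta$. A sequence of random vectors $S\in\cube{m}$ is \emph{full} if $H(S)=m-o(m)$.
\end{definition}

If Theorem~\ref{thm:main} failed, its counterexamples would contain a tight sequence. Our main technical result describes all such sequences.

\begin{theorem}[Rigidity]\label{thm:rigid}
Consider a tight sequence of codes, and let $L=[\min(m,n)]$. One can permute the source coordinates, and permute and negate the channel coordinates, so that both of the following hold.
\begin{enumerate}
\item[(a)] For $Y$ uniform on $\cube{n}$, we have $\EE\, d_L(g(Y),Y)=o(m)$.
\item[(b)] For every full $S$, we have $\EE\, d_L(f(S),S)=o(m)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:rigid} has error terms $o(m)$, while Theorem~\ref{thm:main} concerns single symbols. The gap is closed in Section~\ref{sec:proofmain}. The set of positions in which the code differs from the identity map has entropy $o(m)$. It is therefore constant on a set of $2^{m-o(m)}$ words, where the code preserves distances exactly. A set this large contains pairs at essentially any prescribed distance, and a suitable pair gives the attack. For $n<m$ the attack uses sources that are opposite to the decoder's output. These form an exponentially small part of the source space, which is why part (b) is stated for every full $S$.

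\subsection{Testing a Code on a Noisier Channel}

The main step toward Theorem~\ref{thm:rigid} is to show that the encoder loses almost no information.

\begin{theorem}\label{thm:inj}
For every tight sequence of codes and every full $S$, we have $H(S\mid f(S))=o(m)$.
\end{theorem}

This does not follow from near equality in~\eqref{eq:volume}. Over the BSC with crossover probability $\delta$, a separation scheme attains equality there and discards a constant fraction of the source entropy.

To use the worst-case guarantee, we send $f(S)$ over a noisier BSC and draw $k$ independent samples from the posterior. The noise is chosen so that the $k$ codewords barely fit in one ball of radius $t$. By~\eqref{eq:code}, the $k$ sources then fit in one ball of radius $r$. The capacity of the noisier BSC shows that there is no room to spare in this second ball. If $f$ had large fibers, we could move two of the sources apart within their fibers, without changing the codewords, and they would no longer fit. Section~\ref{sec:inj} makes this precise.

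Once Theorem~\ref{thm:inj} is known, most words in $\cube{n}$ are close to codewords. The guarantee~\eqref{eq:code} then says that $g$ is as stable under noise as a coordinate function, and Fourier analysis gives Theorem~\ref{thm:rigid}.

\vspace{2mm}
We close this section with the published results that we use. The first is Fano's inequality in bitwise form: if $U\in\cube{N}$ and $\hat U\in\cube{N}$ is a function of $V$, then
\begin{align}
H(U\mid V)\leq N\,h\big(\EE\, d(U,\hat U)/N\big).\label{eq:fano}
\end{align}
For $F:\cube{N}\to\mathbb{R}$, let $\hat F(T)=\EE[F(U)\prod_{j\in T}U_j]$, with $U$ uniform, denote its Fourier coefficients.

\begin{lemma}[Marton~\cite{marton86}]\label{lem:marton}
Every random vector $X\in\cube{n}$ can be coupled with a uniform $\tilde X\in\cube{n}$ so that $\EE\, d(X,\tilde X)\leq\sqrt{n\,(n-H(X))}$.
\end{lemma}

\begin{lemma}[Friedgut--Kalai--Naor~\cite{fkn02}; see also~\cite{odonnell14}]\label{lem:fkn}
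There is an absolute constant $C$ such that for every $F:\cube{n}\to\{\pm1\}$ there exist $j\in[n]$ and $\sigma\in\{\pm1\}$ with
\[
\Pr\big(F(Y)\neq\sigma Y_j\big)\leq C\Big(1-\sum_{l=1}^n\hat F(\{l\})^2\Big),
\]
where $Y$ is uniform.
\end{lemma}

\begin{lemma}[Frankl--R\"odl~\cite{fr87}]\label{lem:fr}
For every $0<\eta<1/4$ there is $\epsilon_0>0$ such that the following holds for all large $N$. If $\mathcal A$ and $\mathcal B$ are families of subsets of $[N]$ with $|\mathcal A||\mathcal B|>(4-\epsilon_0)^N$, and $l$ is an integer with $\eta N\leq l\leq(\frac12-\eta)N$, then some member of $\mathcal A$ and some member of $\mathcal B$ intersect in exactly $l$ elements.
\end{lemma}

\section{Nearly Optimal Encoders Are Nearly Injective}
\label{sec:inj}

This section proves Theorem~\ref{thm:inj}. Throughout, we fix a tight sequence of codes and a full $S$, and set $X=f(S)$.

\subsection{The List Function}

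For an even integer $k\geq2$ and $-1\leq c\leq1$, define
\[
\psi(c)\triangleq\EE\left|\frac1k\sum_{a=1}^k\xi_a\right|,\qquad \kappa\triangleq\binom{k-2}{k/2-1}2^{-(k-2)},
\]
where $\xi_1,\ldots,\xi_k$ are independent signs with mean $c$. Up to an affine change of variables, $\psi$ is the average-radius function of list decoding~\cite{blinovsky86}. The next lemma is proved in Appendix~\ref{app:psi}.

\begin{lemma}\label{lem:psi}
The function $\psi$ has the following properties.
\begin{enumerate}
\item[(i)] It is even, convex and strictly increasing on $[0,1]$, with $\psi(0)\leq k^{-1/2}$ and $\psi(1)=1$.
\item[(ii)] The map $u\mapsto\psi(\sqrt u)$ is concave on $[0,1]$.
\item[(iii)] Let $\xi_1,\ldots,\xi_k$ be signs with mean $c$ such that $(\xi_1,\xi_2),\xi_3,\ldots,\xi_k$ are independent. Then
\[
\EE\left|\frac1k\sum_{a=1}^k\xi_a\right|=\psi(c)+\frac\kappa k\,(1-c^2)^{k/2-1}\,\Cov(\xi_1,\xi_2).
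\]
\end{enumerate}
\end{lemma}

We fix an even $k>\theta^{-2}$, so that $\psi(0)<\theta<1$. We also fix $c\in(0,1)$ with $\psi(c)>\theta$. At the end of the proof we let $\psi(c)$ decrease to $\theta$.

\subsection{The Noisier Channel}

Let $Y=XZ$, where the entries of $Z$ are independent signs with mean $c$, independent of $S$. We also reveal a few coordinates of $X$, so that the remaining ones become nearly pairwise independent. This is the pinning method of~\cite{montanari08,rt12}. The short proof of the form we need is in Appendix~\ref{app:pin}.

\begin{lemma}\label{lem:pin}
There is a set $T\subseteq[n]$ with $|T|\leq\sqrt n$ such that $V\triangleq(Y,X_T)$ satisfies
\[
\frac1{n^2}\sum_{j,j'\in[n]}I(X_j;X_{j'}\mid V)\leq\frac1{\sqrt n}.
\]
\end{lemma}

Note that $S-X-V$ is a Markov chain. The next lemma limits what $V$ reveals about the source.

\begin{lemma}\label{lem:source}
Let $\mu=\EE[S\mid V]$. Then $\frac1m\sum_{i=1}^m\EE\,\psi(\mu_i)\leq\psi(c)+o(1)$.
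\end{lemma}

\begin{proof}
The function
\[
\varphi(u)\triangleq1-h\Big(\frac{1-\sqrt u}2\Big)=\frac1{\ln2}\sum_{q\geq1}\frac{u^q}{2q(2q-1)}
\]
is convex and strictly increasing on $[0,1]$. The channel from $X$ to $Y$ is a BSC of capacity $\varphi(c^2)$, so
\[
I(S;V)\leq n\varphi(c^2)+\sqrt n.
\]
By subadditivity of entropy and Jensen's inequality,
\[
H(S\mid V)\leq\sum_{i=1}^m\big(1-\EE\,\varphi(\mu_i^2)\big)\leq m-m\,\varphi\big(\EE\|\mu\|^2\big).
\]
Since $H(S)=m-o(m)$ and $n/m\to1$, the two displays give $\EE\|\mu\|^2\leq c^2+o(1)$. By parts (i) and (ii) of Lemma~\ref{lem:psi},
\[
\frac1m\sum_{i=1}^m\EE\,\psi(\mu_i)\leq\psi\Big(\sqrt{\EE\|\mu\|^2}\Big)\leq\psi(c)+o(1).
\]
\end{proof}

Given $V$, let $X^1,\ldots,X^k$ be independent samples from the conditional law of $X$. Let $W\in\cube{n}$ be their coordinatewise majority, with ties broken by independent fair coins. The adversary can usually turn each of these codewords into $W$.

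\begin{lemma}\label{lem:channel}
With probability tending to $1$, we have $d(X^a,W)\leq t$ for all $a\in[k]$.
\end{lemma}

\begin{proof}
Fix $a$, and let $\nu=\EE[X\mid V]$. We have $\sum_b X^b_jW_j=|\sum_bX^b_j|$, and the $k$ samples play symmetric roles. Hence $\EE[X^a_jW_j\mid V]=\psi(\nu_j)$. As $\psi$ is even and convex,
\begin{align}
\EE\big[\ip{X^a}{W}\mid V\big]=\frac1n\sum_{j=1}^n\psi(\nu_jY_j)\geq\psi\big(\ip{\nu}{Y}\big).\label{eq:condmean}
\end{align}
Moreover $\ip{\nu}{Y}=\EE[\frac1n\sum_jZ_j\mid V]$, which converges to $c$ in $L^1$. So the right side of~\eqref{eq:condmean} converges to $\psi(c)$ in probability.

Next we bound the conditional variance. The sign $X^a_jW_j$ is a function of the column $(X^1_j,\ldots,X^k_j)$ and of a private coin. Given $V=v$, two columns $j\neq j'$ have mutual information $k\,I(X_j;X_{j'}\mid V=v)$. Pinsker's inequality therefore gives
\[
\big|\Cov(X^a_jW_j,\,X^a_{j'}W_{j'}\mid V=v)\big|\leq\sqrt{2k\,I(X_j;X_{j'}\mid V=v)}.
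\]
Averaging over $j$, $j'$ and $v$, and using Jensen's inequality and Lemma~\ref{lem:pin}, we obtain
\[
\EE\,\Var\big(\ip{X^a}{W}\mid V\big)\leq\frac1n+\sqrt{2k}\,n^{-1/4}\to0.
\]
Since $\psi(c)>\theta=\lim(1-2t/n)$, we conclude that $\ip{X^a}{W}\geq1-2t/n$ with probability tending to $1$. A union bound over the $k$ values of $a$ completes the proof.
\end{proof}

\subsection{Moving Within the Fibers}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Define
\[
b_i=\EE[S_i\mid X,S_1,\ldots,S_{i-1}],\qquad \lambda=\frac1m\sum_{i=1}^m\EE\big[1-|b_i|\big].
\]
By the chain rule and concavity, $H(S\mid X)\leq m\,h(\lambda/2)$. It thus suffices to show that $\lambda\to0$. Note that $\lambda$ does not depend on $c$.

\emph{Step 1: generating the source from the codeword.} Let $\zeta$ be uniform on $\cube{m}$ and independent of $(X,V)$. Generate $S_1,\ldots,S_m$ in order, using fresh private randomness at each step. With probability $1-|b_i|$ set $S_i=\zeta_i$, and otherwise set $S_i=\mathrm{sign}(b_i)$. Since $\zeta_i$ is independent of the past, $S_i$ has conditional mean $b_i$. So the generated vector has the correct law given $X$. Because $S-X-V$ is a Markov chain, $(S,X,V)$ has the correct joint law. Also,
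\begin{align}
\frac1m\sum_{i=1}^m\EE[S_i\zeta_i]=\lambda.\label{eq:lambda}
\end{align}

Now let $\tau=\lambda^k/2$. Take uniform vectors $\zeta^1,\ldots,\zeta^k\in\cube{m}$, jointly independent of $(V,X^1,\ldots,X^k,W)$, as follows. The pairs $(\zeta^1_i,\zeta^2_i)$ are independent over $i$, with $\EE[\zeta^1_i\zeta^2_i]=-\tau$. The vectors $\zeta^3,\ldots,\zeta^k$ are independent of each other and of $(\zeta^1,\zeta^2)$. Generate $S^a$ from $(X^a,\zeta^a)$ by the rule above, with independent private randomness for each $a$. Then $f(S^a)=X^a$ almost surely. Given $V$, each $S^a$ has mean $\mu$, and $(S^1,S^2),S^3,\ldots,S^k$ are independent. Let
\[
M=\frac1m\sum_{i=1}^m\left|\frac1k\sum_{a=1}^kS^a_i\right|.
\]

\emph{Step 2: a lower bound on $\EE M$.} On the event of Lemma~\ref{lem:channel}, the guarantee~\eqref{eq:code} gives $d(S^a,g(W))\leq r$ for every $a$. On that event,
\[
M\geq\frac1k\sum_{a=1}^k\ip{S^a}{g(W)}\geq1-\frac{2r}m.
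\]
Since $M\geq0$ always,
\begin{align}
\EE M\geq\theta-o(1).\label{eq:Mlower}
\end{align}

\emph{Step 3: an upper bound on $\EE M$.} Condition on $V$, and let $F_i(\zeta)=\EE[S_i\mid V,\zeta]$ for the rule of Step 1. Then $|F_i|\leq1$ and $\hat F_i(\emptyset)=\mu_i$. Put
\[
w_i=\hat F_i(\{i\})^2=\big(\EE[S_i\zeta_i\mid V]\big)^2,
\]
so that $w_i\leq1-\mu_i^2$ by Parseval's identity. Given $(V,\zeta^1,\zeta^2)$, the signs $S^1_i$ and $S^2_i$ are independent, with means $F_i(\zeta^1)$ and $F_i(\zeta^2)$. Therefore
\[
\Cov(S^1_i,S^2_i\mid V)=\sum_{\emptyset\neq A\subseteq[m]}(-\tau)^{|A|}\hat F_i(A)^2\leq-\tau w_i+\tau^2.
\]
Here we dropped all terms of odd degree except $A=\{i\}$, and bounded the sum of the terms of even degree by $\tau^2$. Using Lemma~\ref{lem:psi}(iii) and $w_i\leq1-\mu_i^2\leq1$, we get
\[
\EE\left[\,\left|\frac1k\sum_{a=1}^kS^a_i\right|\ \middle|\ V\right]\leq\psi(\mu_i)-\frac\kappa k\big(\tau w_i^{k/2}-\tau^2\big).
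\]
By Jensen's inequality and~\eqref{eq:lambda}, $\frac1m\sum_i\EE\, w_i^{k/2}\geq\lambda^k$. Averaging over $i$ and $V$, and using Lemma~\ref{lem:source} and the choice of $\tau$, yields
\begin{align}
\EE M\leq\psi(c)+o(1)-\frac\kappa{4k}\lambda^{2k}.\label{eq:Mupper}
\end{align}

Together,~\eqref{eq:Mlower} and~\eqref{eq:Mupper} give
\[
\limsup\lambda^{2k}\leq\frac{4k}\kappa\big(\psi(c)-\theta\big).
\]
This holds for every $c\in(0,1)$ with $\psi(c)>\theta$. Since $\psi$ is continuous and $\psi(0)<\theta<\psi(1)$, the right side can be made arbitrarily small. Hence $\lambda\to0$.
\end{proof}

\section{From Injectivity to Rigidity}
\label{sec:rigid}

We now prove Theorem~\ref{thm:rigid}. The first step is to replace the codeword by a uniform word, so that Fourier analysis applies to the decoder.

\begin{lemma}\label{lem:uniform}
For a tight sequence of codes and a full $S$, there exist random vectors $\tilde X,Y\in\cube{n}$, defined jointly with $S$, with the following properties.
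\begin{enumerate}
\item[(i)] $\tilde X$ is uniform, and $\EE\, d(f(S),\tilde X)=o(n)$.
\item[(ii)] $Y=\tilde XZ$, where $Z$ is independent of $(S,\tilde X)$ and has independent entries with a common mean $\theta_n\to\theta$. In particular, $Y$ is uniform.
\item[(iii)] $\EE\ip{S}{g(Y)}\geq\theta-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:inj}, $H(f(S))=n-o(n)$. Lemma~\ref{lem:marton} then gives $\tilde X$ as in (i). Let
\[
\alpha=\frac1n\EE\, d(f(S),\tilde X),\qquad \beta=\sqrt\alpha+n^{-1/4}.
\]
Both tend to $0$. For large $n$ we may therefore take $\Pr(Z_j=-1)=t/n-2\beta$, which gives (ii). By the inequalities of Markov and Chebyshev,
\[
\Pr\big(d(f(S),\tilde X)>\beta n\big)\leq\sqrt\alpha,\qquad \Pr\big(d(\tilde X,Y)>t-\beta n\big)\leq\frac1{4\sqrt n}.
\]
So with probability tending to $1$ we have $d(f(S),Y)\leq t$, and hence $\ip{S}{g(Y)}\geq1-2r/m$. This proves (iii).
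\end{proof}

\vspace{2mm}
\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
\emph{Step 1: the decoder copies coordinates.} Let $g_1,\ldots,g_m$ be the coordinates of $g$, and let
\[
\bar w=\frac1m\sum_{i=1}^m\sum_{j=1}^n\hat g_i(\{j\})^2.
\]
Apply Lemma~\ref{lem:uniform} with $S$ uniform. We have
\[
\EE[g_i(Y)\mid S,\tilde X]=\sum_{A\subseteq[n]}\theta_n^{|A|}\,\hat g_i(A)\prod_{j\in A}\tilde X_j.
\]
Since $\EE S_i=0$, the term $A=\emptyset$ does not contribute to $\EE[S_ig_i(Y)]$. The Cauchy--Schwarz inequality and Parseval's identity give
\[
\theta^2-o(1)\leq\big(\EE\ip{S}{g(Y)}\big)^2\leq\frac1m\sum_{i=1}^m\sum_{A\neq\emptyset}\theta_n^{2|A|}\hat g_i(A)^2\leq\theta_n^2\bar w+\theta_n^4(1-\bar w).
\]
As $\theta_n\to\theta\in(0,1)$, it follows that $\bar w\to1$. Now apply Lemma~\ref{lem:fkn} to each $g_i$. We obtain a map $\pi:[m]\to[n]$ and signs $\sigma_i$ such that the map $Q$ defined by $(Qy)_i=\sigma_iy_{\pi(i)}$ satisfies
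\begin{align}
\EE\, d(g(Y),QY)=o(m)\qquad\text{for uniform }Y.\label{eq:gQ}
\end{align}
The map $Q$ depends only on $g$.

\emph{Step 2: the encoder inverts $Q$.} Let $S$ be any full source, and take $\tilde X$ and $Y$ from Lemma~\ref{lem:uniform} for this $S$. Since $Y$ is uniform,~\eqref{eq:gQ} gives
\[
\theta-o(1)\leq\EE\ip{S}{g(Y)}=\EE\ip{S}{QY}+o(1)=\theta_n\,\EE\ip{S}{Q\tilde X}+o(1).
\]
Consequently
\begin{align}
\EE\, d(S,Q\tilde X)=o(m).\label{eq:SQ}
\end{align}

\emph{Step 3: relabeling.} For uniform $S$, the bounds~\eqref{eq:SQ} and~\eqref{eq:fano} give
\[
m=H(S)\leq H(Q\tilde X)+o(m)\leq|\pi([m])|+o(m).
\]
So $\pi$ is injective on a set of $m'=m-o(m)$ source coordinates, where $m'\leq\min(m,n)$. Permute the source coordinates, and permute and negate the channel coordinates, so that $(Qy)_i=y_i$ for $i\leq m'$. The set $L$ contains only $o(m)$ further coordinates. Hence~\eqref{eq:gQ} gives part (a). For any full $S$,~\eqref{eq:SQ} gives $\EE\, d_L(S,\tilde X)=o(m)$, and part (b) follows from Lemma~\ref{lem:uniform}(i).
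\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proofmain}

We use the Frankl--R\"odl theorem in the following form, which is derived in Appendix~\ref{app:dist}.

\begin{lemma}\label{lem:dist}
Let $N\to\infty$, let $A,B\subseteq\cube{N}$ have size $2^{N-o(N)}$, and let $u$ be integers such that $u/N$ converges to a point of $(0,1)$. For all large $N$, there exist $x\in A$ and $y\in B$ with $d(x,y)\in\{u-1,u\}$. If $A=B$ and $u$ is even, one can take $d(x,y)=u$.
\end{lemma}

The upper bounds in Theorem~\ref{thm:main} are~\eqref{eq:upper}. Suppose that the lower bounds fail for some $\gamma$, whatever $\epsilon$ and $m_0$ are chosen. Then there is a sequence of counterexamples with $m\to\infty$ and $n/m\to1$. Passing to a subsequence, we may assume that $t/n\to\delta\in[\gamma,\frac12-\gamma]$ and that one of the following holds throughout:
\begin{align}
&n\geq m\quad\text{and}\quad r\leq t-1,\label{eq:case1}\\
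&n<m\quad\text{and}\quad r\leq t+m-n-2.\label{eq:case2}
\end{align}
In either case the sequence is tight, and we relabel the coordinates as in Theorem~\ref{thm:rigid}. We will use the fact that every discrete random variable $\Pi$ has a value of probability at least $2^{-H(\Pi)}$.

\subsection{Bandwidth Expansion}

Assume~\eqref{eq:case1}. Let $S$ be uniform, and let $\Pi$ consist of the set $\{i\in[m]:f(S)_i\neq S_i\}$ together with the last $n-m$ coordinates of $f(S)$. By Theorem~\ref{thm:rigid}(b) and~\eqref{eq:fano}, $H(\Pi)=o(m)$. Hence $\Pi$ is constant on a set $A\subseteq\cube{m}$ of size $2^{m-o(m)}$. On this set, $f$ flips a fixed set of coordinates and appends a fixed word, so
\[
d(f(s),f(s'))=d(s,s')\qquad\text{for all }s,s'\in A.
\]
Since $2t/m\to2\delta\in(0,1)$, Lemma~\ref{lem:dist} gives $s,s'\in A$ with $d(s,s')=2t$. There is then a word $y$ at distance $t$ from both $f(s)$ and $f(s')$. By~\eqref{eq:code},
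\[
2t=d(s,s')\leq d(s,g(y))+d(s',g(y))\leq2r,
\]
which contradicts~\eqref{eq:case1}.

\subsection{Bandwidth Compression}

Assume~\eqref{eq:case2}. Let $Y$ be uniform on $\cube{n}$, and let $S=-g(Y)$. By Theorem~\ref{thm:rigid}(a) and~\eqref{eq:fano}, $H(Y\mid S)=o(n)$. Thus $H(S)=n-o(n)$, so $S$ is full and Theorem~\ref{thm:rigid}(b) applies to it. The random sets
\[
E_1=\{j\in[n]:f(S)_j\neq S_j\},\qquad E_2=\{j\in[n]:g(Y)_j\neq Y_j\}
\]
therefore have expected size $o(n)$. Let $E=E_1\cup E_2$, and define the following function of $Y$:
\[
\Pi=\big(E_1,\ E_2,\ S_E,\ Y_E,\ S_{[m]\setminus[n]}\big).
\]
Then
\[
H(\Pi)\leq H(E_1)+H(E_2)+2\,\EE|E|+(m-n)=o(n),
\]
where we used~\eqref{eq:fano} for the first two terms. Hence $\Pi$ is constant on a set $B\subseteq\cube{n}$ of size $2^{n-o(n)}$.

From now on, $E_1$, $E_2$ and $E$ denote their values on $B$. Let $K=[n]\setminus E$ and $A=\{-g(y):y\in B\}$. All words of $B$ agree on $E$, so $|E|=o(n)$. The definition of $\Pi$ gives the following facts.
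\begin{enumerate}
\item For $s\in A$ and $y\in B$, we have $f(s)_K=s_K$ and $g(y)_K=y_K$.
\item Outside $K$, the words $s$ and $f(s)$ do not depend on $s\in A$, and the words $y$ and $g(y)$ do not depend on $y\in B$.
\item The projections $A_K$ and $B_K$ satisfy $A_K=-B_K$, and each has $|B|$ elements.
\end{enumerate}
Some pair $(s,y)\in A\times B$ has $s=-g(y)$. By the second fact, for \emph{every} pair in $A\times B$, the words $s$ and $g(y)$ differ in all $|E|+m-n$ source coordinates outside $K$. Likewise, $f(s)$ and $y$ differ in a fixed number $e\leq|E|$ of the channel coordinates outside $K$. Thus, for all $(s,y)\in A\times B$,
\begin{align*}
d(f(s),y)&=d_K(s,y)+e,\\
d(s,g(y))&=d_K(s,y)+|E|+m-n\ \geq\ d(f(s),y)+m-n.
\end{align*}
Apply Lemma~\ref{lem:dist} to $A_K$ and $B_K$, with $N=|K|$ and $u=t-e$. This is allowed because $N=n-o(n)$ and $u/N\to\delta$. We obtain a pair $(s,y)$ with $d(f(s),y)\in\{t-1,t\}$. For this pair,~\eqref{eq:code} gives
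\[
r\geq d(s,g(y))\geq t-1+m-n,
\]
which contradicts~\eqref{eq:case2}. This proves Theorem~\ref{thm:main}. Corollary~\ref{cor:asym} follows by dividing by $m$.

\section{Auxiliary Results: Noise Levels Above One Half}
\label{sec:aux}

The problem is also meaningful when the adversary may flip more than half of the bits. The duality of Young and Polyanskiy~\cite{yp15} carries our result over to this range.

\begin{corollary}
For every $0<\gamma<1/4$ there exist $\epsilon>0$ and $m_0$ such that, if $m\geq m_0$, $|n-m|\leq\epsilon m$ and $(\frac12+\gamma)n\leq t\leq(1-\gamma)n$, then
\[
t+(m-n)^+-1\leq r^*(m,n,t)\leq t+(m-n)^+.
\]
Consequently,~\eqref{eq:formula} holds for every $\delta\in(0,1)$ other than $1/2$, with $\epsilon$ depending on $\delta$.
\end{corollary}

\begin{proof}
The upper bound is~\eqref{eq:upper}. Suppose that $(f,g)$ is an $(m,n,t,r)$-code with $r=t+(m-n)^+-2$. The contrapositive of~\eqref{eq:code} can be written as
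\[
d(-g(y),s)\leq m-r-1\quad\Longrightarrow\quad d(y,-f(s))\leq n-t-1.
\]
So the encoder $-g$ and the decoder $-f$ form an $(n,m,t',n-t-1)$-code, where
\[
t'=m-r-1=\min(m,n)-t+1.
\]
For small $\epsilon$ and large $m$ we have $\gamma/2\leq t'/m\leq1/2-\gamma/2$. Theorem~\ref{thm:main}, applied with $\gamma/2$, then gives
\[
n-t-1\geq t'+(n-m)^+-1=n-t,
\]
a contradiction.
\end{proof}

\section{Discussion: The Remaining Bandwidth Ratios}
\label{sec:discuss}

We have determined $D^*(\delta,\rho)$ on both sides of $\rho=1$. Our argument is by compactness, and it does not give an explicit value for the width $\epsilon$ of the neighborhood. It also leaves open the last symbol when $n<m$, and the noise level $\delta=1/2$.

The neighborhood must shrink at both ends of the range $0<\delta<1/2$. Let $\rho_+(\delta)$ be the supremum of those $\rho$ for which $D^*(\delta,\rho')=\rho'\delta$ on all of $1\leq\rho'\leq\rho$. Sending only the majority bit of the source, by repetition, achieves $D=1/2$ for every $\delta<1/2$. Hence
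\[
\rho_+(\delta)\leq\frac1{2\delta}.
\]
For $\delta<1/4$, one can instead quantize the source to distortion $\delta$ and protect the index by a code that corrects $\delta n$ errors. This beats padding as soon as the bandwidth suffices, so
\begin{align}
\rho_+(\delta)\leq\frac{1-h(\delta)}{R(2\delta)}\leq\frac{1-h(\delta)}{1-h(2\delta)}.\label{eq:rhoplus}
\end{align}
The first bound tends to $1$ as $\delta\to1/2$, and the second tends to $1$ as $\delta\to0$.

The classical problem of binary codes stands in the way of a solution for all $\rho$. For $\delta<1/4$, the bound~\eqref{eq:coding} and plain error correction tie the onset of zero distortion to the ratio $\rho=1/R(2\delta)$. In addition,~\eqref{eq:rhoplus} turns any lower bound on $\rho_+(\delta)$ into an upper bound on $R(2\delta)$. In particular, the inequality $\rho_+(\delta)>1$ contains the known fact that the Hamming bound is not asymptotically tight, which explains why an argument of Elias--Bassalygo type appears in Section~\ref{sec:inj}.

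For $\delta>1/4$ we have $R(2\delta)=0$, and this obstacle disappears. Finding $\rho_+(\delta)$ in that range, together with the first scheme that beats padding, seems to be the natural next problem.

\appendices

\section{Proof of Lemma~\ref{lem:psi}}
\label{app:psi}

Let $\Psi(c_1,\ldots,c_k)$ be the expectation of $|\frac1k\sum_a\xi_a|$ for independent signs with means $c_1,\ldots,c_k$. This function is symmetric and multilinear, and $\psi(c)=\Psi(c,\ldots,c)$.

Take $c_3=\cdots=c_k=c$, and let $G=\xi_3+\cdots+\xi_k$, which is an even integer. After averaging over $G$, the quantity $|\frac1k\sum_a\xi_a|$ is a multilinear polynomial in $(\xi_1,\xi_2)$. Its coefficient of $\xi_1\xi_2$ is
\[
\partial_1\partial_2\Psi=\frac1{4k}\,\EE\big[\,|G+2|+|G-2|-2|G|\,\big]=\frac1k\Pr(G=0)=\frac\kappa k\,(1-c^2)^{k/2-1}.
\]
If the means of $\xi_1$ and $\xi_2$ are held at $c$, their dependence affects only $\EE[\xi_1\xi_2]=c^2+\Cov(\xi_1,\xi_2)$. This proves (iii).

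By symmetry and multilinearity,
\[
\psi''(c)=k(k-1)\,\partial_1\partial_2\Psi=(k-1)\,\kappa\,(1-c^2)^{k/2-1}.
\]
The function $\psi$ is even, so $\psi'(0)=0$. It is therefore convex, and strictly increasing on $[0,1]$. Clearly $\psi(1)=1$, and $\psi(0)\leq k^{-1/2}$ by the Cauchy--Schwarz inequality. This proves (i).

Finally, $\psi''$ is nonincreasing on $[0,1]$, and hence so is its running average $\psi'(c)/c$. The derivative of $\psi(\sqrt u)$ is $\psi'(\sqrt u)/(2\sqrt u)$, which proves (ii).

\section{Proof of Lemma~\ref{lem:pin}}
\label{app:pin}

Let $N=\lceil\sqrt n\rceil$. Let $J,J_1,\ldots,J_N$ be independent uniform elements of $[n]$, independent of $(X,Y)$, and write $\mathbf J$ for the whole tuple. By the chain rule,
\[
1\geq I(X_J;X_{J_1},\ldots,X_{J_N}\mid Y,\mathbf J)=\sum_{a=1}^NI(X_J;X_{J_a}\mid Y,X_{J_1},\ldots,X_{J_{a-1}},\mathbf J).
\]
Some term on the right is at most $1/N$. That term is the average, over $J_1,\ldots,J_{a-1}$, of
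\[
\frac1{n^2}\sum_{j,j'\in[n]}I(X_j;X_{j'}\mid Y,X_T),\qquad T=\{J_1,\ldots,J_{a-1}\}.
\]
Choose a realization of $T$ for which this quantity is at most its average. Then $|T|\leq N-1\leq\sqrt n$, as required.

\section{Proof of Lemma~\ref{lem:dist}}
\label{app:dist}

Identify a word with the set of its coordinates that equal $-1$. Let $A'$ be a largest subfamily of $A$ whose members have a common size $a$, and define $B'$ and $b$ in the same way from $B$. If $A=B$, take $A'=B'$. Both subfamilies have size $2^{N-o(N)}$, because there are only $N+1$ possible sizes. Since $\binom Na\leq2^{Nh(a/N)}$, and likewise for $b$, this forces $a/N\to1/2$ and $b/N\to1/2$.

Let $l=\lceil(a+b-u)/2\rceil$. Then $l/N$ converges to a point of $(0,1/2)$. For large $N$, Lemma~\ref{lem:fr} gives $x\in A'$ and $y\in B'$ that intersect in exactly $l$ elements. Their distance is $a+b-2l$, which equals $u$ or $u-1$. It equals $u$ when $a=b$ and $u$ is even.

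\end{document}
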